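\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Lane-Emden asymptotics without rescaling]{Asymptotics of positive solutions of planar Lane-Emden problems without rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^2$ be a smooth bounded domain and let $u_p$ solve
\[
-\Delta u=u^p\ \mbox{ in }\Omega,\qquad u>0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\]
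De Marchis, Ianni and Pacella determined how $u_p$ concentrates when
\[
p\int_\Omega|\nabla u_p|^2\,dx=O(1)\quad\mbox{as }p\to+\infty .
\]
We give a short proof of their theorem which uses no limit equation and no pointwise decay estimate. The same argument gives the exact height $\sqrt e$ and the exact energy $8\pi e$ of every peak.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a smooth bounded domain in $\R^2$. This note is about classical solutions $u_p$ of the Lane-Emden problem
\begin{equation}\label{problem}
\left\{\begin{array}{ll}
-\Delta u=u^p,\quad u>0&\mbox{ in }\Omega\\
u=0&\mbox{ on }\partial\Omega
\end{array}\right.
\end{equation}
with a large exponent $p$. Our purpose is to recover, by elementary means, their behavior under the energy bound
\begin{equation}\label{energy}
\limsup_{p\to+\infty}\ p\int_\Omega|\nabla u_p|^2\,dx<+\infty .
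\end{equation}

The subject began with least energy solutions. Ren and Wei \cite{RW1,RW2} showed that these concentrate at a single point, with energy $8\pi e$. Adimurthi and Grossi \cite{AG} proved that their maxima tend to $\sqrt e$ and that, once rescaled, they converge to a solution of
\begin{equation}\label{Liouville}
-\Delta U=e^U\ \mbox{ in }\R^2,\qquad\int_{\R^2}e^U\,dx<+\infty .
\end{equation}
Arbitrary positive solutions of bounded energy were described by De Marchis, Ianni and Pacella \cite[Theorem 1.1]{DIP}. Their proof starts from the inductive extraction of bubbles in \cite{DIPjems}. It also uses the classification \cite{CL} of the solutions of \eqref{Liouville}, a pointwise decay estimate for the rescaled functions, and the asymptotically sharp Sobolev inequality of \cite{RW1}. They found that each peak has height at least $\sqrt e$ and conjectured equality. The conjecture was then proved, on the basis of their theorem, in \cite{DGIP} and \cite{T}.

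Later treatments of more general problems find the interior concentration points without induction. Z.~Chen and H.~Li \cite{ChLi}, who allow a weight in the equation, do so with the Brezis-Merle inequality, and continue with rescaling, classification and decay estimates. Guo and Pu \cite{GP}, who study the Lane-Emden system, do so with estimates of the Green kernel, and exclude the boundary by moving planes. To obtain the exact energy they rescale at each peak and show, by a Pohozaev identity, that the limit profile carries all the mass. In each of these works the mass of a peak is computed from an entire solution of a limit problem.

We prove the following statement without any limit problem. Here $G$ is the Dirichlet Green's function of $-\Delta$ in $\Omega$, and $H(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$.

\begin{theorem}\label{main}
Let $(u_p)$ be solutions of \eqref{problem} satisfying \eqref{energy}. Every sequence $p\to+\infty$ has a subsequence along which the following holds, for some set $\cS=\{x_1,\dots,x_k\}\subset\Omega$ with $k\geq1$:
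\begin{itemize}
\item[$(i)$] $\sqrt p\,u_p\to0$ in $C^2_{loc}(\bar\Omega\setminus\cS)$;
\item[$(ii)$] the limits $m_i:=\lim_p\|u_p\|_{L^\infty(\overline{B_\delta(x_i)})}$ exist for small $\delta>0$, and
\[
pu_p\to8\pi\sum_{i=1}^km_iG(\cdot,x_i)\quad\mbox{ in }C^2_{loc}(\bar\Omega\setminus\cS);
\]
\item[$(iii)$] $\displaystyle p\int_\Omega|\nabla u_p|^2\,dx\to8\pi\sum_{i=1}^km_i^2$;
\item[$(iv)$] for $i=1,\dots,k$,
\begin{equation}\label{balance}
m_i\nabla_xH(x_i,x_i)+\sum_{\ell\neq i}m_\ell\nabla_xG(x_i,x_\ell)=0;
\end{equation}
\item[$(v)$] $m_i=\sqrt e$ for $i=1,\dots,k$.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{DIP}, with the inequality $m_i\geq\sqrt e$ strengthened to the equality of \cite{DGIP,T}. It implies that $\|u_p\|_\infty\to\sqrt e$, and that the limit in $(iii)$ is $8\pi e\,k$.

\medskip

The idea is to measure the mass of $pu_p^p$ in the ball of radius $s^{-p/2}$ about a local maximum of height $m$. In the limit this gives a nonincreasing function $g(s)$ of $s>1$, and Green's formula becomes
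\[
4\pi m=\int_1^m g(s)\,\frac{ds}s .
\]
A single Pohozaev estimate, valid on balls of every size, determines $g$. On balls of fixed radius it gives $g\leq8\pi m$, and for $s\uparrow m$ it gives $g\geq8\pi m$. Hence $\log m=\frac12$. Apart from basic real analysis, the proof needs only the Green representation and linear elliptic estimates. None of the tools listed above (bubble extraction, classification, decay estimates, the Sobolev and Brezis-Merle inequalities, moving planes) is required.

Several ingredients are borrowed. Defining $\cS$ through the atoms of a limit measure goes back to \cite{BM,RW1}. Estimates of the logarithmic potential close to those of Section \ref{sec:prelim} are in \cite[Section 2]{GP}. Green's formula at a maximum point is used to control its height in \cite{KS,DGIP}. The upper bound $8\pi m$ for the mass is obtained as in \cite[Proposition 4.3]{DIP}, and our boundary argument is a variant of the Pohozaev argument in \cite[Section 3]{DIP}, with translations in place of dilations. Lemma \ref{lem:sym}, and its use to find the mass relation and the position of the points, follow the symmetrization method of Senba, Ohtsuka and Suzuki \cite{SS,OS}. The step that we have not seen elsewhere is the matching lower bound for the mass by means of the function $g$. It is this step that replaces the blow-up analysis.

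Section \ref{sec:prelim} contains the potential estimate and the construction of $\cS$. Boundary points are ruled out in Section \ref{sec:boundary}. The mass of each peak is computed in Section \ref{sec:mass}, and Theorem \ref{main} is deduced in Section \ref{sec:end}.

\section{Preliminary estimates}\label{sec:prelim}

From now on $p$ runs through a sequence tending to $+\infty$, and we do not relabel subsequences. Constants $C$ are independent of $p$. We extend $u_p$ by zero outside $\Omega$ and set
\[
v_p:=pu_p,\qquad f_p:=pu_p^p,\qquad F_p:=\frac p{p+1}\,u_pf_p,\qquad d\mu_p:=f_p\,dx .
\]
Then
\begin{equation}\label{basic}
-\Delta v_p=f_p\ \mbox{ and }\ \nabla F_p=f_p\nabla v_p\ \mbox{ in }\Omega,\qquad
p\int_\Omega|\nabla u_p|^2\,dx=\frac{p+1}p\int_\Omega F_p\,dx .
\end{equation}
For $t>0$ we have $(t-u_p)u_p^p\leq t^{p+1}$. Hence, for every measurable set $E$,
\begin{equation}\label{level}
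t\,\mu_p(E)\leq\frac{p+1}p\int_EF_p\,dx+p\,t^{p+1}|E| .
\end{equation}
Taking $t=\frac12$ and $E=\Omega$, we see from \eqref{energy} that
\begin{equation}\label{massbound}
\mu_p(\Omega)\leq C .
\end{equation}

We shall use the following standard facts. The function $G$ is positive and symmetric. It is continuous on $\bar\Omega\times\bar\Omega$ off the diagonal, with the value $0$ when either variable lies on $\partial\Omega$. The function $H$ is smooth in $\Omega\times\Omega$ and harmonic in each variable, and by the maximum principle
\begin{equation}\label{Hbound}
\log\dist(x,\partial\Omega)\leq2\pi H(x,y)\leq\log\diam\Omega .
\end{equation}
In particular $\sup_x\int_\Omega G(x,y)\,dy<+\infty$.

The first lemma expresses $u_p$ in terms of the masses
\[
g_p(x,s):=\mu_p\big(B_{s^{-p/2}}(x)\big),\qquad s>1 .
\]

\begin{lemma}\label{lem:potential}
Let $M_p:=\|u_p\|_\infty$. Then $\liminf_pM_p\geq1$, and there is $A>1$ such that $M_p\leq A/2$ for all $p$. Moreover
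\begin{equation}\label{potential}
4\pi u_p(x)=\int_1^Ag_p(x,s)\,\frac{ds}s+\frac{\theta_p(x)}p ,
\end{equation}
where $\theta_p\leq C$ in $\Omega$ and $|\theta_p|\leq C_K$ on each compact set $K\subset\Omega$.
\end{lemma}

\begin{proof}
The formula $u_p(x)=\int_\Omega G(x,y)u_p(y)^p\,dy$ gives $M_p\leq CM_p^p$, which proves the first claim. Next,
\[
\log^+\frac1{|x-y|}=\frac p2\int_1^\infty\mathbf 1_{\{|x-y|<s^{-p/2}\}}\,\frac{ds}s .
\]
By \eqref{Hbound}, the difference $G(x,y)-\frac1{2\pi}\log^+\frac1{|x-y|}$ is bounded above on $\Omega\times\Omega$ and bounded on $K\times\Omega$. So the same formula, with Fubini's theorem and \eqref{massbound}, gives \eqref{potential} with $\infty$ in place of $A$. Now
\[
g_p(x,s)\leq\min\big\{C,\ \pi p\,(M_p/s)^p\big\}.
\]
If $M_p\geq1$, splitting the integral at $s=M_p$ yields $4\pi M_p\leq C\log M_p+\pi+C/p$. Thus $M_p$ is bounded, and we may choose $A$. The integral over $(A,\infty)$ is then at most $\pi2^{-p}$, and we absorb it into $\theta_p/p$.
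\end{proof}

By \eqref{massbound} we may assume that $\mu_p$ converges weakly to a finite measure $\mu$ on $\bar\Omega$. We define the finite set
\[
\cS:=\big\{x\in\bar\Omega:\ \mu(\{x\})\log A\geq2\pi\big\}=\{x_1,\dots,x_k\},\qquad\gamma_i:=\mu(\{x_i\})>0 .
\]

\begin{proposition}\label{prop:S}
On each compact subset of $\bar\Omega\setminus\cS$ we have $u_p\leq\frac12$ for large $p$. Consequently $k\geq1$,
\begin{equation}\label{away}
f_p,\,F_p\to0\ \mbox{ locally uniformly in }\bar\Omega\setminus\cS,\qquad\mbox{and}\qquad\mu=\sum_{i=1}^k\gamma_i\delta_{x_i}.
\end{equation}
\end{proposition}

\begin{proof}
If the first claim fails, then along a subsequence $u_p(z_p)>\frac12$ and $z_p\to z\in\bar\Omega\setminus\cS$. For each $s>1$ the balls $B_{s^{-p/2}}(z_p)$ eventually lie in any given closed ball about $z$, so $\limsup_pg_p(z_p,s)\leq\mu(\{z\})$. Since the $g_p$ are uniformly bounded, \eqref{potential} and Fatou's lemma give $2\pi\leq\mu(\{z\})\log A$. This contradicts $z\notin\cS$.

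The first claim implies \eqref{away}. It also implies $k\geq1$, because $\liminf_pM_p\geq1$.
\end{proof}

\section{Absence of boundary concentration}\label{sec:boundary}

We first identify the limit of $v_p$. Recall that $G(\cdot,x_i)\equiv0$ if $x_i\in\partial\Omega$.

\begin{lemma}\label{lem:Green}
We have $v_p\to v:=\sum_{i=1}^k\gamma_iG(\cdot,x_i)$ in $C^2_{loc}(\bar\Omega\setminus\cS)$.
\end{lemma}

\begin{proof}
Let $K\subset\bar\Omega\setminus\cS$ be compact, and let $N$ be a neighborhood of $\cS$ at positive distance from $K$. Write $v_p(x)=\int G(x,y)\,d\mu_p(y)$. By \eqref{away}, uniformly for $x\in K$, the integral over $N$ tends to $v(x)$ and the integral over $\Omega\setminus N$ tends to $0$.

Away from $\cS$, the function $v_p-v$ vanishes on $\partial\Omega$ and satisfies $-\Delta(v_p-v)=f_p$. The local $W^{2,q}$ estimates up to the boundary therefore give convergence in $C^1_{loc}(\bar\Omega\setminus\cS)$. Then $\nabla f_p=pu_p^{p-1}\nabla v_p\to0$ locally uniformly in $\bar\Omega\setminus\cS$, and the Schauder estimates give convergence in $C^2_{loc}(\bar\Omega\setminus\cS)$.
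\end{proof}

\begin{proposition}\label{prop:boundary}
The set $\cS$ is contained in $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $x_i\in\partial\Omega$. Then $x_i$ does not contribute to $v$, so $\nabla v$ is bounded near $x_i$. Let $\nu$ denote the outer normal and put $\xi:=\nu(x_i)$. By \eqref{basic}, the field
\[
X_p:=(\xi\cdot\nabla v_p)\nabla v_p+\Big(F_p-\frac12|\nabla v_p|^2\Big)\xi
\]
is divergence free. For small $\delta$, the boundary of $\Omega\cap B_\delta(x_i)$ consists of two arcs $\Gamma\subset\partial\Omega$ and $\Sigma\subset\partial B_\delta(x_i)$, of length at most $C\delta$. On $\Gamma$ we have $v_p=F_p=0$, so
\[
X_p\cdot\nu=\tfrac12|\nabla v_p|^2\,\xi\cdot\nu\geq\tfrac14|\nabla v_p|^2 .
\]
On $\Sigma$, Lemma \ref{lem:Green} and \eqref{away} give $|\nabla v_p|+|X_p|\leq C$ for $p\geq p(\delta)$, with $C$ independent of $\delta$. The divergence theorem yields $\int_\Gamma|\nabla v_p|^2\,d\sigma\leq C\delta$. By the Cauchy-Schwarz inequality,
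\[
\mu_p(B_\delta(x_i))=-\int_{\Gamma\cup\Sigma}\partial_\nu v_p\,d\sigma\leq C\delta .
\]
Letting $p\to+\infty$ and then $\delta\to0$ we get $\gamma_i=0$, a contradiction.
\end{proof}

\section{Mass around local maxima}\label{sec:mass}

Throughout this section $i$ is fixed. Choose $\delta>0$ so that the closure of $B:=B_{3\delta}(x_i)$ lies in $\Omega$ and contains no other point of $\cS$. For $x\in B$ we write
\begin{equation}\label{split}
v_p(x)=-\frac1{2\pi}\int_B\log|x-y|\,d\mu_p(y)+h_p(x),
\end{equation}
where $h_p(x):=\int_BH(x,y)\,d\mu_p(y)+\int_{\Omega\setminus B}G(x,y)\,d\mu_p(y)$. The functions $h_p$ are harmonic in $B$, and by \eqref{away} they converge locally uniformly. Hence
\begin{equation}\label{hp}
h_p\to h:=\gamma_iH(\cdot,x_i)+\sum_{\ell\neq i}\gamma_\ell G(\cdot,x_\ell)\quad\mbox{ in }C^1_{loc}(B).
\end{equation}

\begin{lemma}\label{lem:sym}
For $\varphi\in C_c^\infty(B;\R^2)$ let $K_\varphi(x,y):=\dfrac{(\varphi(x)-\varphi(y))\cdot(x-y)}{|x-y|^2}$. Then
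\begin{equation}\label{sym}
\iint_{B\times B}K_\varphi\,d\mu_p\,d\mu_p=4\pi\int_BF_p\dive\varphi\,dx+4\pi\int_B\varphi\cdot\nabla h_p\,d\mu_p .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{basic}, $\int_BF_p\dive\varphi\,dx=-\int_B\varphi\cdot\nabla v_p\,d\mu_p$. Differentiating \eqref{split}, we find that the right-hand side of \eqref{sym} equals the absolutely convergent integral
\[
2\iint_{B\times B}\frac{\varphi(x)\cdot(x-y)}{|x-y|^2}\,d\mu_p(x)\,d\mu_p(y).
\]
Exchange $x$ and $y$ and average the two expressions.
\end{proof}

The next lemma is a Pohozaev identity with an error term. The error involves only masses, so the lemma can be used on very small balls, where we know nothing about $\nabla u_p$.

\begin{lemma}\label{lem:Poh}
There is $C>0$ such that, for all $p$, all $z\in B_\delta(x_i)$ and all $0<4r\leq R\leq\delta$,
\begin{equation}\label{Poh}
\Big|\,\mu_p(B_r(z))^2-8\pi\int_{B_r(z)}F_p\,dx\,\Big|\leq C\Big(\mu_p\big(B_R(z)\setminus B_r(z)\big)+\frac rR\Big).
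\end{equation}
\end{lemma}

\begin{proof}
We omit the center $z$, and call $\eta$ the sum in parentheses on the right. Fix a smooth function $\chi$ with $0\leq\chi\leq1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We apply \eqref{sym} to $\varphi(x):=\chi(|x-z|/r)\,(x-z)$, for which $|\varphi|\leq2r$ and $|D\varphi|\leq C$.

We have $K_\varphi=1$ on $B_r\times B_r$. If $x$ or $y$ is outside $B_R$, then $|K_\varphi(x,y)|\leq\frac{2r}{R-2r}\leq\frac{4r}R$. In all the remaining cases $x$ or $y$ belongs to $B_R\setminus B_r$, and $|K_\varphi|\leq C$. By \eqref{massbound}, the left-hand side of \eqref{sym} is therefore $\mu_p(B_r)^2+O(\eta)$.

On the right-hand side, $\dive\varphi=2$ in $B_r$ and $F_p\leq Af_p$, so the first term is $8\pi\int_{B_r}F_p\,dx+O(\eta)$. The second term is $O(r)$ by \eqref{hp}, and $r\leq\delta\eta$.
\end{proof}

Let $y_p$ be a maximum point of $u_p$ in $\overline{B_\delta(x_i)}$, and put $a_p:=u_p(y_p)$. The functions $g_p(y_p,\cdot)$ are nonincreasing and uniformly bounded. By Helly's selection theorem, we may assume that
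\[
g_p(y_p,s)\to g(s)\quad\mbox{for every }s>1,\qquad\mbox{and also}\qquad a_p\to m_i .
\]
Here $m_i\geq1$, since otherwise $\mu_p(B_\delta(x_i))\to0$. Proposition \ref{prop:S} then shows that $y_p\to x_i$, so $m_i$ does not change if $\delta$ is decreased. Clearly $g$ is nonincreasing and $g\leq\gamma_i$.

\begin{lemma}\label{lem:g}
We have $m_i>1$, $g_*:=\lim_{s\uparrow m_i}g(s)>0$, and
\begin{equation}\label{height}
4\pi m_i=\int_1^{m_i}g(s)\,\frac{ds}s .
\end{equation}
\end{lemma}

\begin{proof}
For $s>m_i$ and large $p$ we have $g_p(y_p,s)\leq\pi p\,(a_p/s)^p$, so $g(s)=0$. Dominated convergence in \eqref{potential}, at $x=y_p$, now gives \eqref{height}. In particular $m_i\neq1$.

Let $D_p$ be the disc with center $y_p$ and radius $\rho_p:=(p\,a_p^{p-1})^{-1/2}$. For large $p$ it lies in $B_\delta(x_i)$, where $u_p+\frac14a_p^p|x-y_p|^2$ is subharmonic. So the average of $u_p$ over $D_p$ is at least $a_p-\frac18a_p^p\rho_p^2=a_p(1-\frac1{8p})$. By Jensen's inequality,
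\[
\mu_p(D_p)\geq\pi\rho_p^2\,p\,a_p^p\Big(1-\frac1{8p}\Big)^p\geq\frac{7\pi}8\,a_p .
\]
If $1<s<m_i$, then $\rho_p\leq s^{-p/2}$ for large $p$. Hence $g(s)\geq\frac{7\pi}8m_i$.
\end{proof}

\begin{proposition}\label{prop:mass}
We have
\begin{equation}\label{localenergy}
\lim_{p\to+\infty}\int_{B_\delta(x_i)}F_p\,dx=\frac{\gamma_i^2}{8\pi},
\end{equation}
and $g(s)=\gamma_i=8\pi m_i$ for all $s\in(1,m_i)$.
\end{proposition}

\begin{proof}
First take $z=x_i$, $R=\delta$ and a fixed $r\leq\delta/4$ in \eqref{Poh}. By \eqref{away},
\[
\limsup_{p\to+\infty}\Big|\gamma_i^2-8\pi\int_{B_\delta(x_i)}F_p\,dx\Big|\leq\frac{Cr}\delta .
\]
Letting $r\to0$ proves \eqref{localenergy}. Since $F_p\leq a_pf_p$ in $B_\delta(x_i)$, it follows that $\gamma_i^2\leq8\pi m_i\gamma_i$, that is, $\gamma_i\leq8\pi m_i$.

Next fix $1<t<s<m_i$ and take $z=y_p$, $r=s^{-p/2}$, $R=t^{-p/2}$. This is allowed for large $p$, because $R\to0$ and $r/R\to0$. For $E=B_r(y_p)$, the last term in \eqref{level} is $\pi pt\,(t/s)^p$, which tends to $0$. Thus \eqref{level} and \eqref{Poh} give
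\[
8\pi t\,g(s)\leq\liminf_{p\to+\infty}\,8\pi\int_{B_r(y_p)}F_p\,dx\leq g(s)^2+C\big(g(t)-g(s)\big),
\]
with $C$ independent of $t$ and $s$. As $t,s\uparrow m_i$, both $g(t)$ and $g(s)$ tend to $g_*$, and we obtain $8\pi m_i\,g_*\leq g_*^2$. Since $g_*>0$, we conclude that
\[
8\pi m_i\leq g_*\leq g(s)\leq\gamma_i\leq8\pi m_i\qquad\mbox{for all }s\in(1,m_i).\qedhere
\]
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{sec:end}

We pass to a subsequence, and choose $\delta$, so that the results of Section \ref{sec:mass} hold for all $i=1,\dots,k$.

\begin{proposition}\label{prop:values}
We have $m_i=\sqrt e$ for every $i$, and $p\int_\Omega|\nabla u_p|^2\,dx\to8\pi\sum_{i=1}^km_i^2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:mass}, identity \eqref{height} reads $4\pi m_i=8\pi m_i\log m_i$. By \eqref{basic}, \eqref{away} and \eqref{localenergy}, the energy tends to $\sum_i\gamma_i^2/(8\pi)=8\pi\sum_im_i^2$.
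\end{proof}

\begin{proposition}\label{prop:location}
The points $x_1,\dots,x_k$ solve the system \eqref{balance}.
\end{proposition}

\begin{proof}
Fix $i$ and $\xi\in\R^2$. In \eqref{sym} choose $\varphi$ equal to $\xi$ near $x_i$. Then $\dive\varphi$ vanishes near $x_i$, while $K_\varphi$ is bounded and vanishes near $(x_i,x_i)$. By \eqref{away}, the two integrals containing these functions tend to $0$. By \eqref{hp}, the third one tends to $\gamma_i\,\xi\cdot\nabla h(x_i)$. Hence $\nabla h(x_i)=0$, which is \eqref{balance} because $\gamma_\ell=8\pi m_\ell$ for all $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The finite set $\cS$ is nonempty by Proposition \ref{prop:S} and lies in $\Omega$ by Proposition \ref{prop:boundary}. Lemma \ref{lem:Green} and Proposition \ref{prop:mass} give $(ii)$, and $(i)$ follows on dividing by $\sqrt p$. Proposition \ref{prop:values} gives $(iii)$ and $(v)$, and Proposition \ref{prop:location} gives $(iv)$.
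\end{proof}

\end{document}
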